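\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tht}{\theta}
\newcommand{\Le}{\mathrm{Le}}

\begin{document}
\title[Generalized Traveling Waves for the Thermo-Diffusive System]
{Generalized Traveling Waves for the Thermo-Diffusive System in Disordered Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct transition fronts for the thermo-diffusive combustion system on the
line, with any Lewis number $\Le$ and with ignition reactions depending
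arbitrarily on space and time, when the ignition temperature is below an explicit
threshold $\tht_*>\frac12$. We also show that solutions with front-like initial
data then have a uniformly bounded width and a positive speed. For $\Le>1$ the
threshold is $\frac12(1+\Le^{-1/2})$ and it is sharp for the second claim: at and
above it, flames can stall.
\end{abstract}

\maketitle

\section{Introduction and Results}\label{S1}

This paper concerns flames in disordered media, as described by the
thermo-diffusive system
\begin{equation}\label{1.1}
\begin{aligned}
T_t&=T_{xx}+f(t,x,T)Y,\\
Y_t&=\kappa Y_{xx}-f(t,x,T)Y
\end{aligned}
\end{equation}
on the line. Here $T\ge0$ is the temperature, $Y\in[0,1]$ the concentration of
fuel, and $\Le=1/\kappa\in(0,\infty)$ the Lewis number. The reaction $f\ge 0$
vanishes below an \emph{ignition temperature} $\tht$. It will obey uniform
bounds, but no periodicity, stationarity, or monotonicity will be assumed. A
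flame is an invasion of the fresh state $(T,Y)=(0,1)$ by the burnt state $(1,0)$.

If $\kappa=1$ and $T+Y\equiv1$, then \eqref{1.1} reduces to a single
reaction-diffusion equation, and the theory of fronts in disordered media has
been built for that equation. Our goal is to obtain fronts for the system itself,
which has no comparison principle, and to find out when its solutions propagate.
We use the following version of the definition of Berestycki and Hamel \cite{BH}.

\begin{definition}\label{D1}
A \emph{transition front} (moving to the right) is a bounded solution of
\eqref{1.1} on $\bbR^2$ for which there is $\xi:\bbR\to\bbR$ such that, uniformly
in $t\in\bbR$,
\[
\lim_{z\to-\infty}(T,Y)(t,\xi(t)+z)=(1,0)\qquad\text{and}\qquad
\lim_{z\to\infty}(T,Y)(t,\xi(t)+z)=(0,1).
\]
Uniformity of these limits is referred to as \emph{bounded width}.
\end{definition}

For scalar ignition equations in disordered media, transition fronts were found
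on the line by Nolen and Ryzhik \cite{NR} and by Mellet, Roquejoffre, Sire
\cite{MRS}, and proved unique and stable in \cite{MNRR}. Zlato\v s \cite{Z1}
established existence, uniqueness, and stability for general ignition reactions
in cylinders, and later bounded width in dimensions up to three \cite{Z2}.
Time-dependent media were treated in \cite{SS,Z3}. All these works compare the
solution with a front for a smaller homogeneous reaction, which gives a positive
speed at once.

Much less is known when $\kappa\ne1$. For $f=f(T)$, traveling waves were
constructed by Berestycki, Nicolaenko, Scheurer \cite{BNS}. They need not be
unique when $\Le<1$ \cite{Bon}, and they can lose stability to pulsations when
$\Le$ is large \cite{MS,BLZ}, so they say little about general solutions. Fronts
and spreading for KPP-type reactions, which are governed by the linearization at
the fresh state, were studied in \cite{BHKR,HR}. For the Cauchy problem, Kiselev
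and Ryzhik \cite{KR} bounded the burning rate from above, and even boundedness of
$T$ for general reactions is a recent result of La, Roquejoffre, Ryzhik
\cite{LRR}. When $\kappa<1$, a pointwise comparison of the two heat kernels (see
\cite{MP,LRR}) gives $T\ge\sqrt\kappa\,(1-Y)$ for step initial data. This forces
propagation if $\tht<\sqrt\kappa$, but it does not control the width. We know of
no earlier construction of transition fronts for \eqref{1.1} with $\kappa\neq1$
and general disordered ignition reactions.

Let us now state our results. We make the following hypothesis.

\medskip
{\it (H): The reaction $f$ is a Borel function and there are $\tht\in(0,1)$,
$K\ge1$, and $\beta\in[0,1)$ such that $f(t,x,T)=0$ for $T\le\tht$, while for
$T>\tht$ it is continuous in $T$ and}
\[
K^{-1}\min\{T-\tht,1\}^\beta\le f(t,x,T)\le K.
\]

The main example is the Arrhenius law with a cut-off,
$f=g(t,x)e^{-E/T}\chi_{\{T>\tht\}}$, where $E\ge0$ is arbitrary and $g$ is any
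measurable function lying between two positive constants. Reactions that are
H\"older continuous at $T=\tht$ are allowed as well. Solutions will be
continuous, bounded on bounded time intervals, and will satisfy \eqref{1.1} in
the sense of distributions. They exist for the initial data below (see
Section~\ref{S4}), and we will not need them to be unique.

\begin{definition}\label{D2}
Lipschitz initial data $T_0\ge0$ and $Y_0\in[0,1]$ are \emph{front-like} (with
constant $A\ge1$) if $(T_0,Y_0)$ tends to $(1,0)$ at $-\infty$ and to $(0,1)$ at
$\infty$, if $|T_0'|+|Y_0'|\le Ae^{-|x|/A}$, and if $T_0>\tht$ on $(-\infty,0)$
and $T_0<\tht$ on $(0,\infty)$.
\end{definition}

With $\Phi$ the standard normal distribution function, let
\begin{equation}\label{1.2}
\tht_*\equiv\frac{1+\sqrt\kappa}2\quad\text{if }\kappa\le1,\qquad\qquad
\tht_*\equiv\inf_{s\in\bbR}\frac{\Phi(s/\sqrt\kappa)}{\Phi(s)}
\quad\text{if }\kappa>1.
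\end{equation}
Then $\tht_*>\frac12$ for each $\kappa>0$, and $\tht_*\to1$ as $\kappa\to1$. Our
main result is the following.

\begin{theorem}\label{T1}
Let $\kappa>0$ and let $f$ satisfy (H) with $\tht<\tht_*$.

(i) There are $c,C>0$, depending only on $\kappa,\tht,K,\beta,A$, such that for
any solution of \eqref{1.1} with front-like initial data there is a
non-decreasing function $\xi$ with
\begin{gather}
c(t-s)-C\le\xi(t)-\xi(s)\le C(1+t-s),\label{1.3}\\
T(t,\xi(t)+z)+1-Y(t,\xi(t)+z)\le Ce^{-cz},\label{1.4}\\
Y(t,\xi(t)-z)\le Ce^{-cz},\qquad
|T(t,\xi(t)-z)-1|\le C(1+z)^{-1/2}\label{1.5}
\end{gather}
for all $t\ge s\ge0$ and $z\ge0$.

(ii) For each $(t_0,x_0)\in\bbR^2$ there is a transition front for \eqref{1.1}
with $T(t_0,x_0)=\tht$. It satisfies \eqref{1.3}--\eqref{1.5} for all real
$t\ge s$, with constants depending only on $\kappa,\tht,K,\beta$.
\end{theorem}

For $\Le>1$, the range of $\tht$ in (i) cannot be enlarged.

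\begin{theorem}\label{T2}
Let $\kappa<1$ and $\tht\in[\tht_*,1)$. There is a continuous $F>0$ with
$\lim_{t\to\infty}F(t)=\kappa$ and a solution of \eqref{1.1} with
$f=F(t)\chi_{\{T>\tht\}}$ and front-like initial data, for which the burning rate
$\int_\bbR fY\,dx$ is $O(t^{-1/2})$ and the interval where
$Y(t,\cdot)\in(\frac13,\frac23)$ has length at least $c\sqrt t$ for large $t$.
\end{theorem}

{\it Remarks.} 1. So if $\tht\le\frac12$, then transition fronts exist and
front-like solutions propagate for all Lewis numbers and all reactions satisfying
(H). For the second claim, $\frac12$ is the largest number with this property.
\smallskip

2. The value of $\tht_*$ for $\kappa<1$ has a simple origin. Two half-lines at
temperatures $1$ and $0$ have contact temperature $\frac12$, and burning all the
fuel which diffuses to the contact point raises it by $\frac12\sqrt\kappa$. The
proof shows that on large scales no motion of the flame, however irregular, can
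make it colder than that.
\smallskip

3. There is no restriction on $E$ or $K$, so Theorem \ref{T1} also covers high
activation energies, where flames are expected to pulsate. As far as we know, the
bounded width in (i) is new even for $f=f(T)$. In view of \cite{Bon,BLZ}, we make
no claims about uniqueness or stability.
\smallskip

4. Several questions are left open. We do not claim that $\tht_*$ is sharp for
$\kappa>1$ (it is about $0.90$ for $\Le=\frac12$). Theorem \ref{T2} uses a
time-dependent reaction, and it does not rule out transition fronts for
$\tht\ge\tht_*$. Finally, $\beta<1$ excludes reactions that are Lipschitz at
$T=\tht$. This condition is only used in Lemma \ref{L2.2}.
\smallskip

Here is an outline of the proof. In Section \ref{S2} we show that
$\{T(t,\cdot)>\tht\}$ is a half-line and that fuel is consumed soon after this
half-line covers it. Thus on large scales $1-Y$ is the probability that a
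Brownian motion hits the hot region, and in particular it is monotone in $x$.
Section \ref{S3} contains the main step, a uniform lower bound on the speed. If
it failed, parabolic rescaling would produce an ancient flame that is never
hotter than $\tht$ where fuel is present. For $\kappa\le1$ we exclude such flames
by the linear inequality $T\ge\frac12(1+\sqrt\kappa)(1-Y)$, which holds whenever
$Y$ is monotone. For $\kappa>1$ we show that they would leave behind an infinite
deficit of enthalpy. In Section \ref{S4} we deduce bounded width and obtain
fronts as limits of solutions started in the distant past, as in
\cite{MRS,NR,Z1}. Theorem \ref{T2} is proved in Section \ref{S5}.

\section{Structure of Front-Like Solutions}\label{S2}

In this section $(T,Y)$ is any solution with front-like initial data, and
$\tht\in(0,1)$ is arbitrary. The constants $c,C>0$ may change from line to line
and depend on $\kappa,\tht,K,\beta,A$, \emph{but not on $f$ or the solution}. We
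let
\[
a\equiv\sqrt\kappa,\qquad u\equiv1-Y,\qquad R\equiv f(t,x,T)Y,
\]
so that $T_t-T_{xx}=R=u_t-\kappa u_{xx}$ and $0\le R\le K\chi_{\{T>\tht\}}$. Let
$G_\sigma(t,x)\equiv(4\pi\sigma t)^{-1/2}e^{-x^2/4\sigma t}$ for $t>0$ and
$G_\sigma\equiv0$ for $t\le0$, and let $S_\sigma(t)$ be the corresponding
semigroup. Convolution in $(t,x)$ is denoted by $*$, and $B$ is a standard
Brownian motion. Since $0\le R\le KT/\tht$, we have
\begin{equation}\label{2.1}
S_1(s)T(t,\cdot)\le T(t+s,\cdot)\le e^{Ks/\tht}S_1(s)T(t,\cdot).
\end{equation}
Hence on bounded time intervals $T>\tht$ for all very negative $x$, and $T\to0$
uniformly as $x\to\infty$. Our first lemma is a form of Sturm's principle.

\begin{lemma}\label{L2.1}
For each $t\ge0$ there is $X(t)\in\bbR$ such that $T(t,x)>\tht$ if and only if
$x<X(t)$.
\end{lemma}

\begin{proof}
We have $X(0)=0$, so let $t>0$. We first show that $T(t,x_1)<\tht$ implies
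$T(t,x_2)<\tht$ for all $x_2>x_1$. The component of $\{T<\tht\}$ in the strip
$[0,t]\times\bbR$ which contains $(t,x_1)$ must reach time $0$, by the minimum
principle. So it contains a simple arc from $(t,x_1)$ to some $(0,x_0)$ with
$x_0>0$, and we may assume that the arc meets the boundary of the strip only at
its ends. In the part of the strip to the right of the arc, we have $T<\tht$ on
the arc, at time $0$, and for large $x$. If $T\ge\tht$ somewhere in this part,
there is an earliest such point. In a backward neighborhood of it we have $R=0$,
which contradicts the strong maximum principle.

Now let $T(t,x_2)>\tht$. Then $T(s,x_2)>\tht$ for $s$ near $t$, and the above
gives $T(s,x)\ge\tht$ for these $s$ and all $x\le x_2$. The strong minimum
principle then yields $T(t,x)>\tht$ for all $x\le x_2$.
\end{proof}

The function $X$ is lower semi-continuous but need not be monotone. We let
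\[
\xi(t)\equiv\sup_{s\in[0,t]}X(s).
\]
The next lemma says that fuel does not survive far behind $X(t)$, even if $X$
later retreats.

\begin{lemma}\label{L2.2}
There is $\gamma>0$, depending only on $\beta$, such that
$Y(t+s,x)\le Cs^{-\gamma}$ whenever $t\ge0$, $s>0$, and $x\le X(t)-6s$.
\end{lemma}

\begin{proof}
Since $Y_0$ is Lipschitz and $Y,R$ are bounded, we have
\begin{equation}\label{2.2}
|Y(t,x)-Y(t',x')|\le C\big(|x-x'|+|t-t'|^{1/2}\big).
\end{equation}
Let $m\equiv2+\frac{3\beta}{1-\beta}$. We claim that for any $r\in(0,1]$,
\begin{equation}\label{2.3}
T>\tht\text{ on }[t-r^2,t]\times[x-r,x+r]\quad\Longrightarrow\quad
R(t,x)\ge c\,\big(rY(t,x)\big)^m.
\end{equation}
Indeed, let $\eps\equiv Y(t,x)>0$ and $\rho\equiv c\eps r$, with $c$ so small
that $Y\ge\eps/2$ on $[t-\rho^2,t]\times[x-\rho,x+\rho]$. With
$\delta\equiv(\eps\rho^2/2K)^{1/(1-\beta)}\le1$, the function
$W(s,y)\equiv\delta^{-1}[T(t+\rho^2s,x+\rho y)-\tht]$ is positive on
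$[-1,0]\times[-1,1]$ and satisfies $W_s-W_{yy}\ge\min\{W,1\}^\beta$ there. If
$n_0>0$ is small (depending on $\beta$) and $\eta\in(0,n_0)$, then
\[
V(s,y)\equiv\big[\eta+n_0(1+s)^{1/(1-\beta)}\big]\cos\tfrac{\pi y}2
\]
satisfies $V\le1$ and $V_s-V_{yy}\le V^\beta$. For small $\eta$ we have $W>V$ on
the parabolic boundary. As $W-V$ is a supersolution of the heat equation for as
long as it is non-negative, it stays positive. Thus
$T(t,x)-\tht\ge n_0\delta$, and (H) gives \eqref{2.3}.

We now shift time so that $t=0$ (below, $X(0)$ and $Y(0,\cdot)$ refer to this new
origin). We may assume $s\ge4$. Let $y\equiv x+s$, so that $X(0)-y\ge5s$.

Suppose first that $T(\cdot,y)>\tht$ on $[0,s]$. Lemma \ref{L2.1} and \eqref{2.3}
give $R\ge cY^m$ on $[1,s]\times(-\infty,y-1]$. On this set $Y$ is therefore
below the supersolution
\[
(t',x')\mapsto C(t')^{-\gamma}+\exp\Big(\frac{x'-y+1}{2\kappa}+\frac{t'}{4\kappa}\Big),
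\qquad\gamma\equiv\frac1{m-1},
\]
and the claim follows.

Otherwise there is a first $\tau\in(0,s]$ with $T(\tau,y)=\tht$, and $T>\tht$ on
$[0,\tau)\times(-\infty,y]$. Take any $z$ with $|z-x|\le s/2$, and let
$\eps\equiv Y(0,z)$ and $r\equiv c\eps\min\{\sqrt\tau,1\}$ with $c$ small. By
\eqref{2.2} and \eqref{2.3}, we have $R\ge c(r\eps)^m$ on
$[r^2,2r^2]\times[z-r,z+r]$. For $(t',x')$ in this box,
$G_1(\tau-t',y-x')\ge c\tau^{-1/2}e^{-5s^2/\tau}$. Since $T(0,\cdot)>\tht$ on
$(-\infty,y+5s)$, Duhamel's formula yields
\[
\tht=T(\tau,y)\ge\tht-e^{-25s^2/4\tau}+c\,r^3(r\eps)^m\tau^{-1/2}e^{-5s^2/\tau}.
\]
As $\tau\le s$, this gives
\[
\eps^{2m+3}\le C\sqrt\tau\,\min\{\tau,1\}^{-(m+3)/2}e^{-s^2/\tau}\le Ce^{-s/2}.
\]
So $Y(0,\cdot)\le Ce^{-cs}$ on $[x-\frac s2,x+\frac s2]$, and
$Y(s,\cdot)\le S_\kappa(s)Y(0,\cdot)$ shows that $Y(s,x)\le Ce^{-cs}$.
\end{proof}

We can now compare $u$ and $T$ with the hitting probabilities
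\[
p_\sigma(t,x)\equiv\bbP\big(x+\sqrt{2\sigma}B_s<X(t-s)\text{ for some }s\in[0,t]\big).
\]
These are non-increasing in $x$, and equal $1$ when $x<X(t)$.

\begin{lemma}\label{L2.3}
(i) For all $t\ge0$, $s>0$, and $x\in\bbR$ we have
\[
u(t,x)-C(1+t)^{-1/2}\le p_\kappa(t,x)\le u(t+s,x-6s)+Cs^{-\gamma}.
\]

(ii) If $x\ge X(t)$, then $T(t,x)\le\tht p_1(t,x)+C(1+t)^{-1/2}$.

(iii) If $\kappa>1$, then $p_\kappa\ge\tht_*p_1$.
\end{lemma}

\begin{proof}
By Duhamel's formula, the process $u(t-s,x+\sqrt{2\kappa}B_s)$ is a martingale in
$s$ until the path enters the open set $\{T>\tht\}$. Paths which never enter this
set end in $[0,\infty)$, so they contribute at most
$S_\kappa(t)[(1-Y_0)\chi_{[0,\infty)}]\le C(1+t)^{-1/2}$ to $u(t,x)$. This proves
the first inequality in (i). The same argument proves (ii), because $T=\tht$ at
the time of entry. Next, $u(t+s-\tau,x-6s+\sqrt{2\kappa}B_\tau)$ is a
non-negative supermartingale in $\tau$. By Lemma \ref{L2.2}, it is at least
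$1-Cs^{-\gamma}$ when $x+\sqrt{2\kappa}B_\tau<X(t-\tau)$. Optional stopping gives
the second inequality in (i).

For (iii) we use the following case of Borell's extension of Ehrhard's inequality
\cite{Bor}. If $\Gamma$ is the standard Gaussian measure on $\bbR^n$, the set
$\mathcal C\subseteq\bbR^n$ is convex, and $a\ge1$, then
\begin{equation}\label{2.4}
\Phi^{-1}(\Gamma(a\mathcal C))\ge a\,\Phi^{-1}(\Gamma(\mathcal C)).
\end{equation}
Let $\mathcal C$ be the convex set of paths $b$ with
$x+\sqrt{2\kappa}\,b_s\ge X(t-s)$ for all $s\in[0,t]$. Then
$1-p_\kappa=\bbP(B\in\mathcal C)$ and $1-p_1=\bbP(B\in a\mathcal C)$. Lower
semi-continuity of $X$ shows that countably many $s$ suffice to define
$\mathcal C$, so \eqref{2.4} applies by approximation. Hence $p_1=\Phi(s)$
implies $p_\kappa\ge\Phi(s/a)\ge\tht_*p_1$.
\end{proof}

We will also need to estimate the effect of a source moving with a positive
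speed.

\begin{lemma}\label{L2.4}
Let $\zeta:(-\infty,t]\to[-\infty,\infty)$ be non-decreasing, with
$\zeta(s)\le\zeta(s')-c_0(s'-s)+C_0$ for $s\le s'\le t$. Given $x\in\bbR$, let
$d(\sigma)\equiv|x-\zeta(t-\sigma)|$ and
$\sigma_0\equiv\inf\{\sigma\ge0\,|\,\zeta(t-\sigma)\le x\}$. Then
$d(\sigma)\ge c_0|\sigma-\sigma_0|-C_0$, and for $j=0,1$ and $c_1>0$,
\[
\int_0^\infty\sigma^{-1/2}(1+\sigma)^{-j/2}
e^{-c_1d(\sigma)/(1+\sqrt\sigma)}\,d\sigma\le C(c_0,C_0,c_1)(1+\sigma_0)^{-j/2}.
\]
\end{lemma}

\begin{proof}
The first claim follows from the hypothesis applied to $t-\sigma$ and times near
$t-\sigma_0$. It implies the second when $\sigma_0\le1$. When $\sigma_0>1$, the
range $|\sigma-\sigma_0|\le\sigma_0/2$ contributes at most
$C\sigma_0^{-(1+j)/2}\sqrt{\sigma_0}$ and the rest at most
$Ce^{-c\sqrt{\sigma_0}}$.
\end{proof}

\section{Positive Speed for Low Ignition Temperatures}\label{S3}

From now on, until Section \ref{S5}, we assume $\tht<\tht_*$. The aim of this
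section is the following bound.

\begin{proposition}\label{P3.1}
There is $L\ge1$, depending only on $\kappa,\tht,K,\beta,A$, such that
\begin{equation}\label{3.1}
\xi((k+1)L^2)-\xi(kL^2)\ge L\qquad\text{for all integers }k\ge0.
\end{equation}
\end{proposition}

Assume that this is false. Then for each integer $n\ge1$ there are a reaction and
a solution for which \eqref{3.1} fails with $L=n$. Let $k_n$ be the smallest $k$
for which it fails. We use the new variables $(t,x)$ that correspond to the point
\[
\big(n^2(k_n+t),\ \xi(n^2k_n)+nx\big),
\]
and denote by $T_n,u_n,p_{\sigma,n},X_n,\xi_n$ the functions from Section
\ref{S2} in these variables. For $t<-k_n$ we let $T_n=u_n=p_{\sigma,n}=0$ and
$X_n=\xi_n=-\infty$. The choice of $k_n$ means that $\xi_n(j)-\xi_n(j-1)\ge1$ for
integers $j\in(-k_n,0]$, and therefore
\begin{equation}\label{3.2}
\xi_n(0)=0,\qquad\xi_n(1)<1,\qquad
\xi_n(s)\le\xi_n(t)-(t-s)+2\quad\text{for }s\le t<1.
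\end{equation}
We will pass to a limit on $\Sigma\equiv(-\infty,1)\times\bbR$. In the rest of
this section, $T,u,\xi$ denote the limiting objects from the next lemma.

\begin{lemma}\label{L3.2}
There are a Radon measure $\mu\ge0$ and a non-decreasing
$\xi:(-\infty,1)\to[-\infty,1]$, with $\xi(0)=0$ and satisfying the last
inequality in \eqref{3.2}, such that $T\equiv G_1*\mu$ and $u\equiv G_\kappa*\mu$
are locally integrable on $\Sigma$ and have the following properties.

(i) For almost every $t<1$, the function $u(t,\cdot)$ takes values in $[0,1]$, is
non-increasing and absolutely continuous, and satisfies
\begin{equation}\label{3.3}
|u(t,x)-\chi_{\{x<\xi(t)\}}|\le Ce^{-c|x-\xi(t)|}
\end{equation}
(so it vanishes if $\xi(t)=-\infty$).

(ii) Almost everywhere on $\{u<1\}$ we have $T\le\tht$. If $\kappa>1$, then also
$T\le\rho u$ there, with $\rho\equiv\tht/\tht_*<1$.
\end{lemma}

\begin{proof}
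Let $\mu_n$ be the rescaled reaction term $n^2R\,dt\,dx$ plus the Lebesgue
measure on the half-line $\{-k_n\}\times(-\infty,X_n(-k_n))$. By Duhamel's
formula,
\[
|T_n-G_1*\mu_n|+|u_n-G_\kappa*\mu_n|\le e_n(t)\equiv
C\big(1+n^2(t+k_n)\big)^{-1/2}\chi_{\{t\ge-k_n\}},
\]
and $e_n\to0$ in $L^1_{\rm loc}$. In particular $G_\kappa*\mu_n\le C$, so $\mu_n$
gives mass at most $C$ to each unit square. By \eqref{3.2}, $\mu_n|_\Sigma$ is
supported in $\{x\le t+2\}$. Hence remote squares contribute uniformly little to
$G_\sigma*\mu_n$ on compact subsets of $\Sigma$. Along a subsequence,
$\mu_n|_\Sigma$ thus converges vaguely to some $\mu$, the $\xi_n$ converge
pointwise to some $\xi$, and $(T_n,u_n)\to(T,u)$ in $L^1_{\rm loc}(\Sigma)$ and
almost everywhere. We also have
$u_x=(\partial_xG_\kappa)*\mu\in L^1_{\rm loc}(\Sigma)$, which gives absolute
continuity.

Lemma \ref{L2.3}(i) with $s=\sqrt n$ reads
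\[
u_n(t,x)-e_n(t)\le p_{\kappa,n}(t,x)\le
u_n(t+n^{-3/2},x-6n^{-1/2})+Cn^{-\gamma/2}.
\]
So $p_{\kappa,n}\to u$ in $L^1_{\rm loc}(\Sigma)$, and almost everywhere along a
subsequence. This shows that $u$ is non-increasing in $x$. For $t\in[-k_n,1)$, we
get from \eqref{3.2} that
\[
p_{\kappa,n}(t,x)\le
\bbP\big(x+\sqrt{2\kappa}B_s<\xi_n(t)+2-s\text{ for some }s\ge0\big)
\le e^{-(x-\xi_n(t)-2)/\kappa}.
\]
Moreover, \eqref{3.2} shows that $\xi_n(t)=\sup_{[t-3,t]}X_n$. Hence
$1-p_{\kappa,n}(t,x)\le e^{-(\xi_n(t)-x)^2/12\kappa}$ for $x<\xi_n(t)$, and
\eqref{3.3} follows.

Finally, at almost every point where $u<1$ we have $p_{\kappa,n}<1$ for all large
$n$, and so $x\ge X_n(t)$. Thus $T_n\le\tht$ there. If $\kappa>1$, then Lemma
\ref{L2.3}(ii,iii) also gives $T_n\le\rho p_{\kappa,n}+e_n$. This proves (ii).
\end{proof}

Since $\xi(t)\le t+2$, we have
\begin{equation}\label{3.4}
u(t,x)\le\min\{1,Ce^{-c(x-t)}\}.
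\end{equation}
Since $\xi$ is finite on $(0,1)$, the function $u(t,\cdot)$ decreases
continuously from $1$ to $0$ for almost every $t\in(0,1)$. Therefore
\begin{equation}\label{3.5}
\{\alpha<u<1\}\text{ has positive measure for each }\alpha\in[0,1).
\end{equation}
The next two lemmas will contradict this. The function $Q$ in the first of them
is suggested by the coupling of Brownian motions by reflection \cite{LR}.

\begin{lemma}\label{L3.3}
If $\kappa\le1$, then $T\ge\frac12(1+a)u$ almost everywhere on $\Sigma$.
\end{lemma}

\begin{proof}
We only use that $T\ge0$, $u_x\le0$, \eqref{3.4}, and
$T_t-T_{xx}=u_t-\kappa u_{xx}=\mu\ge0$. These properties survive mollification,
so we may assume that $T,u,\mu$ are smooth. Fix $b\in\bbR$, and for $r\ge0$ let
\[
Q(t,r)\equiv\int_{b-r}^{b+r}T(t,x)\,dx-\int_{b-r}^{b+ar}u(t,x)\,dx.
\]
Omitting the argument $t$ and using $a^2=\kappa$, we find
\begin{align*}
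Q_t&=T_x(b+r)-T_x(b-r)-\kappa u_x(b+ar)+\kappa u_x(b-r)+\int_{b+ar}^{b+r}\mu\,dx,\\
Q_{rr}&=T_x(b+r)-T_x(b-r)-\kappa u_x(b+ar)+u_x(b-r).
\end{align*}
Since $a\le1$, it follows that
\[
Q_t-Q_{rr}=\int_{b+ar}^{b+r}\mu\,dx-(1-\kappa)u_x(b-r)\ge0.
\]
We also have $Q(t,0)=0$ and $Q(t,r)\ge-\min\{2r,Ce^{-c(b-r-t)}\}$. The minimum
principle on the half-line $r>0$ then gives, for $s<t$,
\[
Q(t,r)\ge-\int_0^\infty G_1(t-s,r-r')\min\{2r',Ce^{-c(b-r'-s)}\}\,dr'.
\]
The right-hand side tends to $0$ as $s\to-\infty$. So $Q\ge0$, and hence
\[
0\le Q_r(t,0)=2T(t,b)-(1+a)u(t,b).\qedhere
\]
\end{proof}

\begin{lemma}\label{L3.4}
If $\kappa>1$, then $T=u$ almost everywhere on $\Sigma$.
\end{lemma}

\begin{proof}
We have $G_1\le aG_\kappa$, so $0\le T\le au$. Being bounded supersolutions, $T$
and $u$ have $x$-derivatives in $L^2_{\rm loc}(\Sigma)$. The enthalpy deficit
$D\equiv u-T$ satisfies
\[
D_t-D_{xx}=(\kappa-1)u_{xx},\qquad\text{and}\qquad
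D\ge(1-\rho)u\ \text{ on }\{u<1\}.
\]
In particular, $D$ is continuous in $t$ with values in $L^2_{\rm loc}(\bbR)$.

Let $\varphi\le(1-\rho)u$ be a bounded solution of the heat equation on
$(t_1,1)\times\bbR$. We claim that
\begin{equation}\label{3.6}
(\varphi-D)_+\text{ is a subsolution of the heat equation on }(t_1,1)\times\bbR.
\end{equation}
To see this, test the equation for $\varphi-D$ with $\psi\,\eta(\varphi-D)$,
where $\psi\ge0$ is a test function and $\eta$ is smooth, non-decreasing, and
zero on $(-\infty,0]$. The term $(\kappa-1)u_{xx}$ does not contribute, because
$\varphi-D\le0$ on $\{u<1\}$ and $u_x=0$ almost everywhere on $\{u=1\}$. Letting
$\eta\to\chi_{(0,\infty)}$ gives \eqref{3.6}. With $\varphi=0$ we obtain
$D_-(t,\cdot)\le aS_1(t-s)u(s,\cdot)$ for almost all $s<t$. By \eqref{3.4}, this
tends to $0$ as $s\to-\infty$, so $D\ge0$.

Now let $h(t,x)\equiv\int_x^\infty D(t,y)\,dy$. It is non-increasing in $x$, and
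\[
0\le h\le\int_x^\infty u\,dy,\qquad h_t-h_{xx}=(\kappa-1)|u_x|.
\]
Applying Duhamel's formula from time $s\to-\infty$ and using \eqref{3.4}, we get
$h=(\kappa-1)G_1*|u_x|$. By Lemma \ref{L3.2}(i),
\[
\int_\bbR G_1(\sigma,x-y)|u_x(t-\sigma,y)|\,dy\le
C\sigma^{-1/2}e^{-c|x-\xi(t-\sigma)|/(1+\sqrt\sigma)},
\]
so Lemma \ref{L2.4} yields $h\le C$. That is, $D(t,\cdot)\in L^1(\bbR)$ for almost
all $t<1$.

Next, let $M(t)\equiv\int_\bbR u\chi_{\{u<1\}}\,dx$. We claim that $M(t)\to0$ as
$t\to-\infty$ outside a null set of times. Otherwise there are $\delta>0$ and
times $t_j\to-\infty$, avoiding any given null set, with $M(t_j)\ge\delta$. Pick
$0\le g_j\le(u\chi_{\{u<1\}})(t_j,\cdot)$ with $\int g_j\,dx=\delta$, and let
\[
\varphi_j(t,\cdot)\equiv\frac{1-\rho}aS_1(t-t_j)g_j
\le(1-\rho)S_\kappa(t-t_j)u(t_j,\cdot)\le(1-\rho)u(t,\cdot).
\]
We have $\varphi_j\le D$ at time $t_j$, and so also at later times by
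\eqref{3.6}. For a fixed typical $t$, the functions $\varphi_j(t,\cdot)$ are thus
dominated by $D(t,\cdot)\in L^1(\bbR)$ and tend to $0$ uniformly. This is
impossible because their integrals all equal $(1-\rho)\delta/a$.

Finally, given $\eps>0$, take $t_\eps$ such that $M(t)\le\eps$ for almost all
$t\le t_\eps$. Monotonicity of $u$ shows that $h(t,x)\le M(t)$ when $u(t,x)<1$.
Hence $u_x=0$ almost everywhere on $\{h>\eps\}\cap\{t<t_\eps\}$, and $(h-\eps)_+$
is a bounded subsolution of the heat equation for $t<t_\eps$. As above,
\eqref{3.4} forces it to vanish for $t\le t_\eps$. For $t>t_\eps$ we then have
\[
h(t,x)\le\eps+(\kappa-1)\int_{t_\eps}^t\int_\bbR G_1(t-s,x-y)|u_x(s,y)|\,dy\,ds.
\]
Since $\int|u_x(s,y)|\,dy\le1$, the integral tends to $0$ as $x\to-\infty$. But
$h$ is non-increasing in $x$, so $h\le\eps$ on $\Sigma$. Thus $h\equiv0$ and
$D\equiv0$.
\end{proof}

We can now finish the proof of Proposition \ref{P3.1}. If $\kappa\le1$, then
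Lemma \ref{L3.3} gives $T>\tht$ on $\{\tht/\tht_*<u<1\}$. If $\kappa>1$, then
Lemma \ref{L3.4} gives $T>\rho u$ on $\{0<u<1\}$. In both cases the set is null
by Lemma \ref{L3.2}(ii), which contradicts \eqref{3.5}.

\section{Bounded Width and Existence of Fronts}\label{S4}

We will now prove Theorem \ref{T1}. We return to the notation of Section
\ref{S2}, and let $\xi(t)\equiv t$ for $t<0$. Proposition \ref{P3.1} gives the
lower bound in \eqref{1.3}, for all real $s\le t$.

\begin{lemma}\label{L4.1}
The bounds \eqref{1.3} and \eqref{1.4} hold.
\end{lemma}

\begin{proof}
Fix $t\ge0$ and let $\ell(s)\equiv\xi(t)+C-c(t-s)$, so that $X(s)\le\ell(s)$ on
$[0,t]$. In particular, $\ell(0)\ge0$. For any $\lambda>0$ we have
$R(s,x)\le Ke^{-\lambda(x-\ell(s))}$. If $\lambda$ is small, then a large
multiple of $e^{-\lambda(x-\ell(s))}$ is therefore a supersolution of the
equations for $T$ and $u$, and it dominates their initial data. Hence
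\begin{equation}\label{4.1}
T(t,x)+u(t,x)\le Ce^{-\lambda(x-\xi(t))}\qquad\text{for all }x\in\bbR,
\end{equation}
which includes \eqref{1.4}. Now \eqref{2.1} gives
$T(t+s,x)\le Ce^{-\lambda(x-\xi(t))+(\lambda^2+K/\tht)s}$. So
$X(t+s)\le\xi(t)+C(1+s)$, and the upper bound in \eqref{1.3} follows.
\end{proof}

To treat the region behind the flame, we let
\[
\omega(z)\equiv\sup\{Y(t,x)\,|\,t\ge0\text{ and }x\le\xi(t)-z\}.
\]

\begin{lemma}\label{L4.2}
The bounds \eqref{1.5} hold.
\end{lemma}

\begin{proof}
By \eqref{4.1}, it suffices to consider $x=\xi(t)-z$ with $z$ large. We first
show that
\begin{equation}\label{4.2}
\omega(z)\le Cz^{-\gamma}.
\end{equation}
Let $s\equiv c_1z$ with $c_1>0$ small. If $t\ge s$, then the lower bound in
\eqref{1.3} provides $t'\ge0$ in $[t-s-C,t-s]$ with $X(t')\ge\xi(t-s)-1$. The
upper bound gives $X(t')-6(t-t')\ge\xi(t)-C(1+s)\ge x$, so Lemma \ref{L2.2}
yields $Y(t,x)\le Cs^{-\gamma}$. If $t<s$, then $x\le C(1+s)-z$ and
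\[
Y(t,x)\le S_\kappa(t)Y_0(x)\le Ce^{x/A+\kappa t/A^2}\le Ce^{-cz}.
\]
This proves \eqref{4.2}.

Next, $H\equiv T+Y-1$ solves $H_t-H_{xx}=(\kappa-1)Y_{xx}$. We use Duhamel's
formula for $H$ on $[0,t-1]$ and for $T$ on $[t-1,t]$. With $S\equiv S_1$, this
gives for $t\ge1$,
\begin{equation}\label{4.3}
\begin{aligned}
T(t)-1={}&S(t)H(0)+(\kappa-1)\int_1^t\partial_x^2S(\sigma)Y(t-\sigma)\,d\sigma\\
&-S(1)Y(t-1)+\int_0^1S(\sigma)R(t-\sigma)\,d\sigma.
\end{aligned}
\end{equation}
Since $|H(0,x)|\le Ce^{-|x|/A}$ and $z\le C(1+t)+|x|$, the first term is at most
$C(1+t+x^2)^{-1/2}\le Cz^{-1/2}$ in absolute value. Let $d(\sigma)$ and
$\sigma_0$ be as in Lemma \ref{L2.4} with $\zeta=\xi$, so that $\sigma_0\ge cz$
by \eqref{1.3}. For $\sigma<\sigma_0$, splitting the convolution at distance
$d(\sigma)/2$ from $x$ shows that at the point $x$,
\[
S(\sigma)Y(t-\sigma)+\sigma|\partial_x^2S(\sigma)Y(t-\sigma)|
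\le C\omega(d(\sigma)/2)+Ce^{-cd(\sigma)/(1+\sqrt\sigma)}.
\]
For $\sigma>\sigma_0$ we use $\partial_x^2Y=-\partial_x^2u$ and \eqref{4.1} to get
$\sigma|\partial_x^2S(\sigma)Y(t-\sigma)|\le Ce^{-cd(\sigma)/(1+\sqrt\sigma)}$.
Together with $R\le KY$ and Lemma \ref{L2.4}, this turns \eqref{4.3} into
\begin{equation}\label{4.4}
|T(t,x)-1|\le Cz^{-1/2}
+C\int_0^{\sigma_0}\frac{\omega(c(\sigma_0-\sigma)-C)}{1+\sigma}\,d\sigma.
\end{equation}
For $t<1$, the same bound follows directly from Duhamel's formula for $T$.

By \eqref{4.2}, the right-hand side of \eqref{4.4} tends to $0$ as $z\to\infty$.
So there is $z_0>0$ such that $T\ge\frac12(1+\tht)$, and hence $R\ge cY$,
whenever $x\le\xi(t)-z_0$. Fix $t$ and let $\ell(s)\equiv\xi(t)-C(1+t-s)$, with
$C$ so large that $\ell(s)\le\xi(s)-z_0$ on $[0,t]$. For small $\lambda>0$, the
function $Ce^{\lambda(x-\ell(s))}$ is a supersolution of
$Y_s=\kappa Y_{xx}-cY$ and dominates $Y$ on the parabolic boundary of
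$\{0<s\le t,\ x<\ell(s)\}$. Therefore $\omega(z)\le Ce^{-\lambda z}$. The
integral in \eqref{4.4} is then at most $C/\sigma_0$, and \eqref{1.5} follows.
\end{proof}

This proves Theorem \ref{T1}(i). It remains to construct solutions and fronts.

We first note that \eqref{1.1} is preserved in limits. Let $0\le f_n\le K$ vanish
for $T\le\tht$ and, for each $(t,x)$, converge to $f$ locally uniformly in
$T\in(\tht,\infty)$. Let $(T_n,Y_n)$ be corresponding solutions which are locally
uniformly bounded. By parabolic regularity, a subsequence converges locally
uniformly to some $(T,Y)$ with $T_t,T_{xx}\in L^2_{\rm loc}$, and the reaction
terms converge weakly to $R=T_t-T_{xx}$. Clearly $R=f(t,x,T)Y$ almost everywhere
on $\{T\neq\tht\}$. This also holds on $\{T=\tht\}$, because $T_t=T_{xx}=0$
almost everywhere there. So $(T,Y)$ solves \eqref{1.1}. Mollifying $f$ in $T$ and
cutting it off near $\tht$, we obtain such $f_n$ which are Lipschitz in $T$. For
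these the Cauchy problem is well posed and \eqref{2.1} holds, so \eqref{1.1} has
a solution for any front-like initial data.

Now fix front-like data $(T_0,Y_0)$ and an integer $N\ge1$. Solve the problem for
$f_n$ with the data $(T_0,Y_0)(\cdot-y)$ at time $t_0-N$. By \eqref{2.1}, there
is $y_N>0$, independent of $n$, such that the temperature at $(t_0,x_0)$ is below
$\tht$ when $y=-y_N$ and above $\tht$ when $y=y_N$. It depends continuously on
$y$, so it equals $\tht$ for some $y\in[-y_N,y_N]$. Letting $n\to\infty$ along a
subsequence, we obtain a solution $(T^N,Y^N)$ of \eqref{1.1} for $t\ge t_0-N$,
whose initial data are a translate of $(T_0,Y_0)$, and with $T^N(t_0,x_0)=\tht$.

Translates of $f$ satisfy (H) with the same constants, so part (i) applies to
$(T^N,Y^N)$, with some $\xi^N$ and with $c,C$ independent of $N$. From
$T^N(t_0,x_0)=\tht\in(0,1)$ we get $|\xi^N(t_0)-x_0|\le C$. Along a subsequence,
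the monotone functions $\xi^N$ thus converge pointwise and $(T^N,Y^N)$ converge
locally uniformly on $\bbR^2$. The limit solves \eqref{1.1} and satisfies
\eqref{1.3}--\eqref{1.5} for all real $t\ge s$, so it is the required transition
front. This finishes the proof of Theorem \ref{T1}.

\section{Stalling of Flames for High Ignition Temperatures}\label{S5}

We finally prove Theorem \ref{T2}. The solution will be explicit. It is obtained
by smoothing a self-similar solution with an infinitely thin flame, of the type
familiar from the Stefan problem. Let $a<1$ and $\phi\equiv\Phi'$. The function
\[
\lambda\mapsto\Phi(\lambda)+a\,\Phi(\lambda)\Phi(-\lambda)
\frac{\phi(\lambda/a)}{\phi(\lambda)\Phi(\lambda/a)}
\]
is continuous, equals $\frac12(1+a)=\tht_*$ at $\lambda=0$, and tends to $1$ as
$\lambda\to\infty$. Choose $\lambda\ge0$ at which it equals $\tht$. For $t\ge1$
let $X(t)\equiv-\lambda\sqrt{2t}$ and
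\[
Z(t,x)\equiv\Big(1-\frac{\Phi(-x/\sqrt{2\kappa t})}{\Phi(\lambda/a)}\Big)_+,
\qquad
W(t,x)\equiv\tht\Big(\frac{\Phi(-x/\sqrt{2t})}{\Phi(\lambda)}-1\Big).
\]
Then $W$ solves the heat equation, decreases in $x$, and vanishes at $X(t)$,
while $Z>0$ precisely when $x>X(t)$. Computing the jumps of $Z_x$ and $(W_+)_x$
at $X(t)$, we find
\[
Z_t-\kappa Z_{xx}=-r(t)\delta_{X(t)}=\nu\,(\partial_t-\partial_x^2)W_+,
\]
where
\[
r(t)\equiv\frac{a\,\phi(\lambda/a)}{\sqrt{2t}\,\Phi(\lambda/a)}
\qquad\text{and}\qquad
\nu\equiv\frac{a\,\Phi(\lambda)\phi(\lambda/a)}{\tht\,\phi(\lambda)\Phi(\lambda/a)}.
\]
The choice of $\lambda$ means that $\tht=\Phi(\lambda)+\nu\tht\Phi(-\lambda)$.
This is equivalent to
\begin{equation}\label{5.1}
(1-\nu)W(t,-\infty)=1-\tht,
\end{equation}
so in particular $\nu\in(0,1)$. We now define
\[
Y(t,x)\equiv\int_0^\infty e^{-z}Z(t,x+z)\,dz,\qquad
T(t,x)\equiv\tht+W(t,x)-\nu\int_0^\infty e^{-z}W_+(t,x+z)\,dz.
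\]
Then
\[
T_t-T_{xx}=-(Y_t-\kappa Y_{xx})=r(t)e^{x-X(t)}\chi_{\{x<X(t)\}}.
\]
For $x\ge X(t)$ we have $T=\tht+W\in(0,\tht]$, with $T=\tht$ only at $X(t)$. For
$x<X(t)$ we have $T\ge\tht+(1-\nu)W>\tht$, as well as
$Y(t,x)=e^{x-X(t)}Y(t,X(t))$. Therefore $(T,Y)$ solves \eqref{1.1} with
\[
f=F(t)\chi_{\{T>\tht\}},\qquad F(t)\equiv\frac{r(t)}{Y(t,X(t))}.
\]

Notice that $Z(t,X(t)+z)=q(z/\sqrt t)$ for $z\ge0$, where $q$ is smooth,
increasing from $q(0)=0$ to $q(\infty)=1$, and $\kappa q'(0)=r(t)\sqrt t$. Hence
$F$ is continuous and positive on $[1,\infty)$, and $F(t)\to\kappa$ as
$t\to\infty$. If we extend $F$ by a constant to $t<1$, then (H) holds. By
\eqref{5.1} we have $T(t,-\infty)=1$, so after moving the origin to $(1,X(1))$
the initial data are front-like. The burning rate is $r(t)=O(t^{-1/2})$. Finally,
$Y(t,\cdot)$ is increasing and $Y(t,X(t)+z\sqrt t)\to q(z)$ for each $z>0$, which
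gives the claim about the width. This proves Theorem \ref{T2}.

\end{document}
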